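# Discrete $a$-convex sets are model sets

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a discrete subset of Euclidean space closed under $(x,y)\mapsto(1-\lambda)x+\lambda y$, with $\lambda\notin[0,1]$, is a regular model set in its affine hull. Its window is a product of convex bodies and finite sets, up to boundary points. We determine all real and complex $\lambda$ for which nontrivial such sets exist, and we compute the set generated by $\{0,1\}$. The structure theorem extends to matrix parameters, to closed sets, and to families of affine operations. The main tool is a local–global principle describing the hull of an arbitrary set.

## 1. Introduction

Let $V$ be a finite-dimensional real vector space and $A\in\operatorname{End}V$. A set $\Lambda\subset V$ is **$A$-convex** if
$$x,y\in\Lambda\ \Longrightarrow\ (1-A)x+Ay\in\Lambda .$$
The classical case is multiplication by a number $\lambda$. Write $Q_\lambda(S)$ for the smallest $\lambda$-convex set containing $S$, and put $Q_\lambda=Q_\lambda(\{0,1\})$. A **strong PV number** is an algebraic integer $\lambda$ whose conjugates other than $\lambda,\bar\lambda$ all lie in $(0,1)$.

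A set is *discrete* if each of its points is isolated. It is *spanning* if its affine hull is $V$. The affine hull of a nonempty $A$-convex set is a translate of an $A$-invariant subspace, so it suffices to study spanning sets.

### Previous results

**Discreteness.** For real $\lambda$, Pinch [P] showed that discreteness of $Q_\lambda$ forces $\lambda$ to be an algebraic integer, and that the strong PV property is sufficient. Fenner, Green and Homer [FGH] proved both statements for complex $\lambda$. They also showed that the closure of $Q_\lambda$ is either convex or uniformly discrete. Campbell [C] recently proved Pinch's conjecture that the strong PV property is necessary when $\lambda$ is totally real.

**Structure.** Let $\tau$ be the golden ratio. Berman and Moody [BM] found that $Q_{-\tau}$ is a model set, that is, a cut-and-project quasicrystal. Masáková, Patera and Pelantová showed that uniformly discrete $(-\tau)$-convex sets in any dimension are affine images of model sets [MPP1]. In [MPP2] they obtained one-dimensional analogues for $-1-\sqrt2$ and $2+\sqrt3$, and asked three questions:

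- Is $Q_\lambda$ relatively dense for the other strong PV parameters in their quadratic rings?
- Can $\lambda$-convexity characterize model sets in higher dimensions, beyond the golden case?
- How many parameters are needed to characterize their one-dimensional model sets?

Fenner, Green and Homer prove in many cases that their discrete sets are Meyer sets, and leave the general case open.

We answer all these questions. The right internal space for the problem has a finite factor as well as a Euclidean one.

### Model sets

Let $G$ be a locally compact abelian group. Let $L\subset V\times G$ be a lattice that projects injectively to $V$ and densely to $G$. A *regular model set* is a translate of the projection to $V$ of $L\cap(V\times\mathcal W)$, where the window $\mathcal W\subset G$ is relatively compact, has nonempty interior, and has boundary of measure zero.

We use three standard facts [BG, S]. A regular model set $\Lambda$ is a *Meyer set*: it is relatively dense and $\Lambda-\Lambda$ is uniformly discrete. Its density is $\operatorname{vol}\mathcal W/\operatorname{covol}L$. Its diffraction is pure point.

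Assume that $A$ has no eigenvalue in $[0,1]$. An **$A$-scheme** consists of:

- a subgroup $M\subset V$ with $AM\subset M$;
- a finite, possibly empty, set $X\subset(0,1)$ and a finite-dimensional real space $H=\bigoplus_{\xi\in X}H_\xi$;
- an additive map $M\to H$, $m\mapsto m^*=(m_\xi)$, such that $(Am)_\xi=\xi m_\xi$ and $\{(m,m^*)\}$ is a lattice in $V\times H$.

Choose compact convex sets $W_\xi\subset H_\xi$ with nonempty interior, and nonempty sets $F_0\subset M/AM$ and $F_1\subset M/(1-A)M$. Put $W=\prod W_\xi$ and
$$\Lambda^+=\{m\in M:\ m^*\in W,\quad m+AM\in F_0,\quad m+(1-A)M\in F_1\}.\tag{1}$$
Define $\Lambda^-$ in the same way with $\operatorname{int}W$ in place of $W$. Both are regular model sets (Lemma 6). An **$A$-model set** is a translate of a set lying between $\Lambda^-$ and $\Lambda^+$.

### New results

**Theorem 1.** *Suppose $A$ has no eigenvalue in $[0,1]$.*

1. *Every discrete spanning $A$-convex set is an $A$-model set. In particular, it is a Meyer set with pure point diffraction. Conversely, all the sets $\Lambda^\pm$ are discrete, spanning and $A$-convex.*
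2. *Such sets exist if and only if $A\oplus D$ is similar over $\mathbb R$ to an integer matrix, for some possibly empty diagonal matrix $D$ with diagonal entries in $(0,1)$.*
3. *Let $\Lambda$ be any closed spanning $A$-convex set. There is an $A$-invariant subspace $E$ such that the image $\Gamma$ of $\Lambda$ in $V/E$ is discrete, so that part 1 applies to $\Gamma$. After a translation, $\Lambda$ lies between the full preimages of $\Gamma^-$ and $\Gamma^+$.*

The spectral hypothesis is needed. Suppose $f\circ A=\xi f$ for a linear functional $f\neq0$ and some $\xi\in[0,1]$. Intersecting with a slab $\{|f|\le r\}$ then preserves $A$-convexity and destroys relative density.

**Theorem 2.** *Let $\lambda\in\mathbb C\setminus[0,1]$. Put $\mathbb F=\mathbb R$ if $\lambda$ is real, and $\mathbb F=\mathbb C$ otherwise.*

1. *$Q_\lambda$ is discrete if and only if $\lambda$ is a strong PV number.*
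2. *If $\lambda$ is algebraic, then*
$$Q_\lambda=\{z\in\mathbb Z[\lambda]:\ z\equiv0\text{ or }1\ (\mathrm{mod}\ \lambda),\ \ z\equiv0\text{ or }1\ (\mathrm{mod}\ 1-\lambda),\ \ 0\le\sigma(z)\le1\ \ \forall\sigma\},\tag{2}$$
*where $\sigma$ runs over the real embeddings of $\mathbb Q(\lambda)$ with $0<\sigma(\lambda)<1$. If $\lambda$ is strong PV with minimal polynomial $p$, the density of $Q_\lambda$ in $\mathbb F$ is*
$$\frac{[\mathbb F:\mathbb R]}{\sqrt{|\operatorname{disc}p|}}\ \min\Big(1,\frac2{|p(0)|}\Big)\min\Big(1,\frac2{|p(1)|}\Big).$$
3. *Every nonempty discrete $\lambda$-convex subset of $\mathbb F^d$ is a regular model set in its affine hull.*
4. *Let $S\subset\mathbb F^d$ be finite with $|S|\ge2$. Then $Q_\lambda(S)$ is discrete if and only if $\lambda$ is strong PV and the spans of $S-S$ over $\mathbb Q(\lambda)$ and over $\mathbb F$ have the same dimension.*

For example, if $\lambda=-(3+\sqrt{13})/2$ and $\lambda'$ is its conjugate, then
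$$Q_\lambda=\{a+b\lambda:\ a,b\in\mathbb Z,\ \ 0\le a+b\lambda'\le1,\ \ a+b\not\equiv2\ (\mathrm{mod}\ 3)\}.$$

An *affine operation* on $V$ is a map $(y_1,\dots,y_n)\mapsto\sum B_jy_j$, with coefficients $B_j\in\operatorname{End}V$ summing to $1$. The coefficients need not commute.

**Theorem 3.** *Let $\Omega$ be any family of affine operations in which some coefficient $A$ has no eigenvalue in $[0,1]$. Every discrete spanning set closed under $\Omega$ is an $A$-model set. Such a set exists if and only if there are a lattice $L\subset V\times\mathbb R^k$, with $k\ge0$, and a nonnegative diagonal matrix $B^*$ for each coefficient $B$, such that $(B\oplus B^*)L\subset L$ and $\sum_jB_j^*=1$ for each operation.*

These results rest on Theorem 4 below. Its proof starts from Pinch's description of $Q_\lambda$ by Bernstein polynomials. It combines positivity with integer polynomial approximation, as Campbell does to produce one point of $Q_\lambda$ in $(0,1)$. Related positivity arguments occur in [FGH] and in work on Bernoulli measures [DMY, Y1, Y2]. In particular, the two-point formula (2) is close to Yingst's results for parameters in $(0,1)$.

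## 2. A local–global principle for hulls

Let $R$ be a commutative ring generated by $a_1,\dots,a_n$, where $n\ge2$ and $\sum a_j=1$. The *hull* of a subset $S$ of an $R$-module is its closure under $(y_1,\dots,y_n)\mapsto\sum a_jy_j$.

For a word $w\in\{1,\dots,n\}^N$, put $a_w=a_{w_1}\cdots a_{w_N}$. The hull consists exactly of the sums
$$z=\sum_{|w|=N}a_ws_w,\qquad s_w\in S,\quad N\ge1.\tag{3}$$
Indeed, the sums of level $N+1$ are the results of applying the operation to sums of level $N$. They include the sums of level $N$ because $\sum a_j=1$.

Write $R=P/\mathfrak a$, where $P=\mathbb Z[x_1,\dots,x_n]/(\sum x_j-1)$. We regard $P$ as a ring of functions on the simplex $\Delta=\{x_j\ge0,\ \sum x_j=1\}$, with vertices $v_1,\dots,v_n$. Let $X\subset\Delta$ be the common zero set of $\mathfrak a$.

Each $\xi\in X$ defines a homomorphism $R\to\mathbb R$. For an $R$-module $M$, put $M_\xi=M\otimes_{R,\xi}\mathbb R$ and $m_\xi=m\otimes1$. Let $I_j$ be the ideal $(a_l:l\ne j)$. For a finite set $T$, let $M_T$ be the submodule generated by $T-T$.

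**Theorem 4.** *Suppose $X$ does not meet the boundary of $\Delta$. A point $z$ lies in the hull of $S$ if and only if there is a finite nonempty $T\subset S$ such that:*

*(i) $z\in T+I_jM_T$ for each $j$;*

*(ii) for each $\xi\in X$, the origin is an interior point of $\operatorname{conv}\{(t-z)_\xi:t\in T\}$ in $(M_T)_\xi$.*

*More precisely, (i) and (ii) hold if and only if $z$ has an expression (3) with $\{s_w\}=T$.*

The hypothesis holds whenever each $a_j$ satisfies an integer polynomial with nonzero constant term. It therefore covers every affine operation whose coefficients are nonzero algebraic numbers.

Given (i), the vectors $(t-z)_\xi$ span $(M_T)_\xi$. So (ii) says that some convex combination of them, with all weights strictly positive, is zero.

Put $q=\sum_{j<l}x_jx_l$. On $\Delta$ it vanishes only at the vertices, and
$$x_j(1-x_j)\le q\le1-x_j\qquad\text{for every }j.$$
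The next lemma is known. Part (a) is Pólya's theorem with corner zeros [PR], and part (b) is Kantorovich's rounding argument. We include proofs.

**Lemma 5.** *(a) Suppose $f\in P$ and $f\ge\varepsilon q$ on $\Delta$ for some $\varepsilon>0$. For all large $N$, the homogeneous form of degree $N$ representing $f$ has nonnegative integer coefficients.*

*(b) Every continuous function on $\Delta$ that vanishes at the vertices is a uniform limit of elements of $P$.*

*Proof.* (a) Homogenizing with powers of $\sum x_j$ gives integer coefficients. Write the coefficient of $x^\alpha$ as $\binom N\alpha\beta_\alpha(f)$. Choose $j$ with $\alpha_j$ maximal, put $\delta=1-\alpha_j/N$, and express $f$ as a polynomial in the variables $x_l$, $l\ne j$.

Let $x^\gamma$ be a monomial of degree $k$ in these variables. Consider an urn with $\alpha_l$ balls of colour $l$ for each $l$. Then $\beta_\alpha(x^\gamma)=\binom{N-k}{\alpha-\gamma}/\binom N\alpha$ is the probability that $k$ draws without replacement give a prescribed colour sequence of content $\gamma$. With replacement, the probability is $(\alpha/N)^\gamma$.

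These probabilities agree if $k=0$. If $k\ge1$, both events require that the first ball not have colour $j$, which has probability $\delta$. Given the first ball, drawing with replacement repeats a ball with probability at most $k^2/N$. Conditioned on no repetition, the two laws agree. So the probabilities differ by at most $\delta k^2/N$.

Hence, with $C$ depending only on $f$,
$$\beta_\alpha(f)\ \ge\ f(\alpha/N)-C\delta/N\ \ge\ \delta\,(\varepsilon/n-C/N).$$
This is nonnegative for large $N$.

(b) The Bernstein polynomials $\sum_\alpha h(\alpha/N)\binom N\alpha x^\alpha$ converge uniformly to the given function $h$. Round their coefficients down to integers. The coefficients of the $x_j^N$ are zero and do not change. Every other $\alpha$ has $\binom N\alpha\ge N$, so the total change is at most $N^{-1}\sum\binom N\alpha x^\alpha=N^{-1}$. ∎

*Proof of Theorem 4.* Suppose (3) holds and $T=\{s_w\}$. Since $a_w\in I_j$ unless $w=j\cdots j$, we have
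$$z-s_{j\cdots j}=\sum_wa_w(s_w-s_{j\cdots j})\in I_jM_T.$$
Also $\sum_w\xi_{w_1}\cdots\xi_{w_N}(s_w-z)_\xi=0$ for $\xi\in X$, and these weights are positive. This gives (i) and (ii).

Conversely, assume (i) and (ii). Let $P$ act through $R$, and put
$$\mathcal C=\Big\{c\in P^T:\ \sum_t c_t=1,\ \ \sum_tc_t\,(t-z)=0\Big\}.$$
We will find $c\in\mathcal C$ and $\varepsilon>0$ with $c_t\ge\varepsilon q$ for every $t$.

By (i), $\mathcal C$ is nonempty. Let $P^T_0$ be the free module of vectors with coordinate sum zero. Then $\mathcal C$ is a coset of the kernel $K$ of the surjection
$$P_0^T\to M_T,\qquad c\mapsto\sum c_t\,(t-z).$$
As $P$ is Noetherian, $K$ has finitely many generators $\nu_1,\dots,\nu_r$.

For any ring homomorphism $P\to\Bbbk$, the sequence $K\otimes_P\Bbbk\to\Bbbk_0^T\to M_T\otimes_P\Bbbk\to0$ is exact. This gives the following statement.

> $(*)$ Suppose $u\in\Bbbk^T$ satisfies $\sum u_t=1$ and $\sum(t-z)\otimes u_t=0$ in $M_T\otimes_P\Bbbk$. Then $u$ differs from the image of any $c\in\mathcal C$ by a $\Bbbk$-linear combination of the images of the $\nu_i$.

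*Step 1: values at the vertices.* Choose $t_j\in T$ with $z-t_j\in I_jM_T$. For the evaluation $P\to\mathbb Z$ at $v_j$, we have $M_T\otimes_P\mathbb Z=M_T/I_jM_T$. Applying $(*)$ to the unit vector $e_{t_j}$ gives $c^{(j)}\in\mathcal C$ with $c^{(j)}(v_j)=e_{t_j}$. Then $c'=\sum_jx_jc^{(j)}$ lies in $\mathcal C$, and $c'(v_j)=e_{t_j}$ for all $j$.

*Step 2: positivity near the vertices.* Let $g$ be the sum of the squares of a finite set of generators of $\mathfrak a$. It annihilates $M_T$, and it is positive on $\Delta\setminus X$, in particular at the vertices. For a positive integer $\ell$, put
$$c''=c'+\ell g\sum_jx_j^2(1-x_j)\sum_{t\in T}(e_t-e_{t_j})\ \in\ \mathcal C .$$
Near $v_j$, write $\delta=1-x_j$. The terms of the outer sum with index other than $j$ are $O(\delta^2)$. So for $t\ne t_j$,
$$c''_t\ge(\ell g(v_j)-C)\,\delta-O_\ell(\delta^2),$$
where $C$ is independent of $\ell$. Also $c''_{t_j}(v_j)=1$. Since $q\le\delta$, we may fix $\ell$ so large that all coordinates of $c''$ are at least $q$ on an open neighbourhood $O$ of the vertices.

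*Step 3: positivity everywhere.* For each $\xi\in\Delta\setminus O$, we claim there is $b\in\mathbb R^r$ such that all coordinates of $c''+q\sum b_i\nu_i$ are positive at $\xi$.

Since $q(\xi)>0$, it suffices to apply $(*)$, for evaluation at $\xi$, to a strictly positive vector $u$. If $\xi\in X$, condition (ii) supplies $u$. If $\xi\notin X$, then $g(\xi)\ne0$ forces $M_T\otimes_P\mathbb R=0$, so any positive $u$ with sum $1$ works. This proves the claim.

The same $b$ works on a neighbourhood of $\xi$, which we take with no vertex in its closure. Finitely many such neighbourhoods cover $\Delta\setminus O$. On $O$ use $b=0$. A partition of unity now gives continuous functions $h_i$, vanishing near the vertices, such that all coordinates of
$$c''+q\sum h_i\nu_i$$
are positive away from the vertices. Near the vertices they are at least $q$. By compactness, they are at least $2\varepsilon q$ on $\Delta$ for some $\varepsilon>0$.

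By Lemma 5(b), we can replace the $h_i$ by close approximations $\tilde h_i\in P$. Then $c=c''+q\sum\tilde h_i\nu_i$ lies in $\mathcal C$ and satisfies $c_t\ge\varepsilon q$ for all $t$.

*Step 4: conclusion.* By Lemma 5(a), for large $N$ we have $c_t=\sum_{|\alpha|=N}c_{t,\alpha}x^\alpha$ with integers $c_{t,\alpha}\ge0$. The identity $\sum_tc_t=1$ gives $\sum_tc_{t,\alpha}=\binom N\alpha$, which is the number of words of content $\alpha$. Put $s_w=t$ for exactly $c_{t,\alpha}$ of those words. Then $\sum a_ws_w=\sum c_t\,t=z$. Every $t$ is used, since $c_t\neq0$. ∎

## 3. Discrete sets

From now on $A$ has no eigenvalue in $[0,1]$. Put $U=A(1-A)$, which is invertible. In an $A$-scheme, let $D$ be the map that acts as $\xi$ on $H_\xi$.

**Lemma 6.** *In an $A$-scheme, $M/UM\cong M/AM\times M/(1-A)M$ is finite, and $M$ has dense image in $G=H\times M/UM$. The sets $\Lambda^\pm$ are $A$-convex regular model sets. Every set between them is a Meyer set with pure point diffraction.*

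*Proof.* The isomorphism is the Chinese remainder theorem. The quotient is finite because $U$ is injective on the finitely generated free abelian group $M$.

Let $Y$ be the closure of $M^*$ in $H$. Its identity component $Y_0$ is a $D$-invariant subspace, and $Y/Y_0$ is discrete in $H/Y_0$. On $H/Y_0$, the map $D$ is injective, its powers tend to zero, and it maps $Y/Y_0$ into itself. Hence $Y=Y_0$. Since $M^*$ spans $H$, we get $Y=H$.

Thus $(UM)^*=D(1-D)M^*$ is also dense in $H$, so $M$ is dense in $G$. It follows that $\Lambda^\pm$ are regular model sets.

The point $(1-A)x+Ay$ is congruent to $x$ modulo $AM$ and to $y$ modulo $(1-A)M$. Its $\xi$-component is $(1-\xi)x_\xi+\xi y_\xi$. This proves $A$-convexity.

A set between $\Lambda^-$ and $\Lambda^+$ is a relatively dense subset of a Meyer set, so it is Meyer. It differs from $\Lambda^+$ by a set of density zero, so it has the same autocorrelation and diffraction. ∎

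Now let $\Lambda$ be discrete, spanning and $A$-convex. We may assume $V\ne0$ and $0\in\Lambda$.

**Lemma 7.** *$A$ satisfies a nonzero integer polynomial.*

*Proof.* Let $\mathcal Q$ be the hull of $\{0,1\}$ in the ring $\mathbb Z[A]\subset\operatorname{End}V$. Then $1-\mathcal Q=\mathcal Q$, and $\mathcal Qv\subset\Lambda$ for $v\in\Lambda$. Since $\Lambda$ is discrete and contains a basis of $V$, the set $\mathcal Q$ is discrete.

For $B,B'\in\mathcal Q$, formula (3) with $N=2$ gives
$$U+U(B-B')=(1-A)^2\cdot0+UB+U(1-B')+A^2\cdot0\ \in\ \mathcal Q.$$
As $U$ is invertible and is an isolated point of $\mathcal Q$, it follows that $\mathcal Q$ is uniformly discrete.

There are at least $N^{N-1}$ polynomials $\sum c_kx^k(1-x)^{N-k}$ with integers $0\le c_k\le\binom Nk$. Their values at $A$ lie in $\mathcal Q$ and have norm at most $(\|A\|+\|1-A\|)^N$. By uniform discreteness there are at most $C^N$ such values. For large $N$, two of the polynomials therefore agree at $A$. ∎

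*Proof of Theorem 1(1).* Since $U$ is invertible, the minimal polynomial of $A$ over $\mathbb Q$ does not vanish at $0$ or $1$. So Theorem 4 applies to $R=\mathbb Z[A]$ and $(a_1,a_2)=(1-A,A)$. Here $X$ is identified with the finite set of roots of that polynomial in $(0,1)$. The two ideals are $(A)$ and $(1-A)$.

Let $M$ be the additive group generated by $\Lambda$. It is an $R$-module because $A\Lambda\subset\Lambda$. Put $H_\xi=M_\xi$.

Below, $T$ denotes a finite spanning subset of $\Lambda$ containing $0$. Thus $M$ is the directed union of the $M_T$. Call $z$ *inner for $T$* if (i) and (ii) hold. By Theorem 4, inner points exist for every $T$, and they belong to $\Lambda$.

*Step 1: $M_T$ embeds as a lattice in $V\times\bigoplus_\xi(M_T)_\xi$.* Fix $z$ inner for $T$. If $m\in M_T$ and all $m_\xi$ are small, then $z+Um$ is also inner for $T$, so it lies in $\Lambda$. If $m$ is small too, then $m=0$, because $z$ is isolated. So the image of $M_T$ is discrete.

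Its real span is invariant under $A\oplus D$, and it projects onto $V$ and onto each $(M_T)_\xi$. These summands have pairwise disjoint spectra, so the projections onto them are real polynomials in $A\oplus D$. The span is therefore the whole space.

*Step 2: the rank of $M_T$ does not depend on $T$.* By Step 1, the characteristic polynomial of $A$ on the free abelian group $M_T$ is
$$\det\nolimits_V(x-A)\prod_{\xi\in X}(x-\xi)^{\dim(M_T)_\xi}.$$
Let $T\subset T'$. The characteristic polynomial of $A$ on $M_{T'}/M_T$ modulo torsion is then a monic integer polynomial with all roots in $(0,1)$. It must have degree zero, since otherwise its constant term would have absolute value strictly between $0$ and $1$.

Thus $M_T\otimes\mathbb Q=M\otimes\mathbb Q$. The natural maps $(M_T)_\xi\to H_\xi$ are therefore isomorphisms.

*Step 3: the window.* Let $W_\xi$ be the closed convex hull of $\{x_\xi:x\in\Lambda\}$. Let $F_0$ and $F_1$ be the images of $\Lambda$ in $M/AM$ and $M/(1-A)M$. Define $\Lambda^\pm$ by (1). Clearly $\Lambda\subset\Lambda^+$. Inner points lie in $\Lambda^-$, so $\Lambda^-\ne\emptyset$.

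Let $z\in\Lambda^-$. Each $z_\xi$ is interior to the convex hull of finitely many $x_\xi$ with $x\in\Lambda$. Also
$$z=t_0+Am_0=t_1+(1-A)m_1$$
with $t_0,t_1\in\Lambda$ and $m_0,m_1\in M$. Choose $T$ containing $t_0,t_1$ and all these points $x$, and large enough that $m_0,m_1\in M_T$. By Step 2, $z$ is inner for $T$. Hence $\Lambda^-\subset\Lambda$.

*Step 4: $M$ embeds as a lattice in $V\times H$.* Fix $z\in\Lambda^-$. If $(m,m^*)$ is small, then $z+Um\in\Lambda^-\subset\Lambda$, which forces $m=0$. So the image of $M$ is discrete. It contains the lattice of Step 1.

*Step 5: $W$ is compact.* Otherwise some closed convex set $W_\xi$ has a recession direction $e\ne0$. Then $\operatorname{int}W$ contains all points within some fixed positive distance of the ray $z^*+\mathbb R_{\ge0}e$.

By Minkowski's convex body theorem, for each $\eta>0$ there is a nonzero $m\in M$ with $(m,m^*)$ within $\eta$ of the line $\mathbb R(0,e)$. After changing the sign of $m$ if necessary, it is within $\eta$ of the ray $\mathbb R_{\ge0}(0,e)$.

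Now $(Um)^*=D(1-D)m^*$, and $D(1-D)e=\xi(1-\xi)e$ is a positive multiple of $e$. So $z+Um\in\Lambda^-\subset\Lambda$ for small $\eta$, while $0<|Um|\le\|U\|\eta$. This contradicts the isolation of $z$.

Thus $\Lambda$ is an $A$-model set. Lemma 6 gives the remaining assertions. ∎

*Proof of Theorem 1(2).* A real matrix is similar to an integer matrix exactly when it maps some lattice into itself. Necessity therefore follows from part 1.

Conversely, suppose $A\oplus D$ maps a lattice $L\subset V\times H$ into itself. The discrete group $L\cap(0\times H)$ is mapped into itself by the injective contraction $D$, so it is zero. Hence $L$ is the graph of an $A$-scheme, and Lemma 6 applies. ∎

## 4. Closed sets

**Lemma 8.** *A closed $A$-convex set $\Lambda$ that is not discrete contains an affine line.*

*Proof.* Put $B_{N,k}=A^k(1-A)^{N-k}$, and for $N\ge2$ put
$$\varphi_N(v)=\max_{0<k<N}\binom Nk|B_{N,k}v|.$$

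We first show that $\varphi_N(v)\to\infty$ for $v\ne0$. On the complex span of $v,Av,A^2v,\dots$, choose a functional $f\ne0$ with $f\circ A=\mu f$. Then $f(v)\ne0$ and $\mu\notin[0,1]$. Consequently
$$\sum_{0<k<N}\binom Nk|f(B_{N,k}v)|=|f(v)|\Big((|\mu|+|1-\mu|)^N-|\mu|^N-|1-\mu|^N\Big)$$
grows exponentially, which proves the assertion.

Translate so that $0$ is a non-isolated point of $\Lambda$. For $0\ne v\in\Lambda$, let $N$ be least with $\varphi_N(v)\ge1$, and let $k$ attain the maximum. As $v\to0$, we have $N\to\infty$.

For $N\ge3$, the map $B_{N,k}$ is $A$ or $1-A$ times some $B_{N-1,k'}$ with $0<k'<N-1$. Minimality of $N$ therefore gives $|B_{N,k}v|\le C/(N-1)$. By (3), $\Lambda$ contains $jB_{N,k}v$ for all integers $0\le j\le\binom Nk$.

So $\Lambda$ contains arithmetic progressions starting at $0$, of diameter at least $1$, with arbitrarily small steps. Being closed, it contains a segment $[0,u]$ with $|u|=1$.

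By (3) again, $\Lambda$ contains the convex sets $\sum_k\binom NkB_{N,k}[0,u]$. These are symmetric about $u/2$, and their diameters are at least $\varphi_N(u)\to\infty$. Hence $\Lambda$ contains arbitrarily long segments centred at $u/2$. By closedness it contains a line. ∎

*Proof of Theorem 1(3).* Choose an affine subspace of maximal dimension in $\Lambda$, and translate so that it is a linear subspace $E$. Since $\Lambda\supset(1-A)E+AE=E+AE$, maximality gives $AE\subset E$. Thus $AE=(1-A)E=E$. We may assume $E\neq V$.

Let $\pi:V\to V/E$ be the projection and $\Gamma=\pi(\Lambda)$. We also write $A$ for the induced map on $V/E$. We have
$$\pi^{-1}(A\Gamma)=(1-A)E+A\Lambda\subset\Lambda.$$
Taking closures gives $\pi^{-1}(A\overline\Gamma)\subset\Lambda$. By maximality of $E$, the closed $A$-convex set $\overline\Gamma$ contains no line. By Lemma 8 it is discrete, and hence so is $\Gamma$.

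Let $z\in\Gamma^-$. By Step 3 of Section 3 and the last sentence of Theorem 4, $z$ has an expression (3) with all $s_w\in\Gamma$ and some $s_{w_0}=0$. Lift the $s_w$ to $\Lambda$, and let the lift of $s_{w_0}$ range over $E$. Since $a_{w_0}E=E$, the resulting points of $\Lambda$ fill $\pi^{-1}(z)$. ∎

## 5. Scalar parameters

*Proof of Theorem 2.* We begin with part 2. Apply Theorem 4 to $R=\mathbb Z[\lambda]$ and $S=\{0,1\}$. The points of $X$ correspond to the embeddings $\sigma$ in (2). The one-point sets $T$ give $0$ and $1$. The set $T=\{0,1\}$ gives the conditions in (2) with strict inequalities. Since each $\sigma$ is injective, equality occurs only at $z=0,1$. This proves (2).

If $\lambda$ is strong PV, the Minkowski embedding makes $\mathbb Z[\lambda]$ a lattice in $\mathbb F\times\mathbb R^X$, of covolume $\sqrt{|\operatorname{disc}p|}/[\mathbb F:\mathbb R]$. This is a $\lambda$-scheme, and (2) exhibits $Q_\lambda$ as a set $\Lambda^+$ with $W=[0,1]^X$. The two finite quotients are $\mathbb Z/p(0)\mathbb Z$ and $\mathbb Z/p(1)\mathbb Z$, and $F_0,F_1$ are the images of $\{0,1\}$. This gives the density formula, and also sufficiency in part 1.

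For necessity in part 1, note that $Q_\lambda$ spans $\mathbb F$. If it is discrete, Theorem 1(2) gives a monic integer polynomial that vanishes at $\lambda$ and has all its roots in $\{\lambda,\bar\lambda\}\cup(0,1)$. So $\lambda$ is strong PV.

For parts 3 and 4, let $\Lambda\ni0$ be discrete and $\lambda$-convex, with at least two points. Its real span $V$ is an $\mathbb F$-subspace. The set $\Lambda$ contains a copy of $Q_\lambda$, so $\lambda$ is strong PV. Use the scheme built in Section 3, and write $M\otimes\mathbb Q\cong\mathbb Q(\lambda)^k$. Then each $H_\xi$ is $\mathbb R^k$, and $m\mapsto m_\xi$ is coordinatewise conjugation, hence injective.

If $X=\emptyset$, then $\Lambda^-=\Lambda=\Lambda^+$. Otherwise, add the image of $\Lambda$ in $G$ to the window of $\Lambda^-$. This changes the window only on its boundary. By injectivity, the new window defines exactly $\Lambda$. This proves part 3.

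Comparing the rank of $M$ with the dimension of $V\times H$ gives
$$k\deg\lambda=\dim_{\mathbb R}V+k\big(\deg\lambda-[\mathbb F:\mathbb R]\big),$$
so $k=\dim_{\mathbb F}V$. Taking $\Lambda=Q_\lambda(S)$, after translating so that $0\in S$, proves necessity in part 4.

Conversely, under the conditions of part 4, we can choose affine coordinates on the $\mathbb F$-affine hull of $S$ in which $S\subset\mathbb Z[\lambda]^k\subset\mathbb F^k$. Then $S$, and hence $Q_\lambda(S)$, lies in a set $\Lambda^+$ of the product scheme. ∎

**The exceptional quadratic parameters.** For strong PV $\lambda$, the congruences in (2) are vacuous exactly when $|p(0)|,|p(1)|\le2$. This explains the special role of $-\tau$, $-1-\sqrt2$ and $2+\sqrt3$ in [MPP2], where only interval windows in $\mathbb R$ are allowed.

For the ring generated by a Pisot unit with $\beta^2=m\beta\pm1$, [MPP2] characterizes model sets with interval windows using $\lfloor(m\pm1)/2\rfloor$ parameters, and asks whether fewer suffice. Two always do. The only case with $\beta<2$ is the golden ratio, where one parameter is already enough.

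**Corollary 9.** *Let $\beta>2$ be a quadratic Pisot unit, and let $s=\pm\beta$ have conjugate $s'=1/\beta$. A discrete set $\Lambda$ with $\{0,1\}\subset\Lambda\subset\mathbb Z[\beta]$ equals $\{z\in\mathbb Z[\beta]:z'\in J\}$ for some bounded interval $J$ if and only if it is both $s$-convex and $2s$-convex.*

*Proof.* Necessity holds because $s',2s'\in(0,1)$.

For sufficiency, apply Section 3 with $A=s$. Then $M=\mathbb Z[s]$ and $M/sM=0$, while $M/(1-s)M$ is cyclic with generator $1$. The set $F_1$ contains $0$ and $1$. By $2s$-convexity it is closed under $(x,y)\mapsto2y-x$, so it is the whole group. Thus there are no congruence conditions, and $J$ is $W$ with some of its endpoints possibly removed. ∎

## 6. Families of operations

*Proof of Theorem 3.* Let $\Lambda$ be discrete, spanning and closed under $\Omega$, with $0\in\Lambda$. Setting all variables but one equal shows that $\Lambda$ is $B$-convex for every coefficient $B$. In particular it is an $A$-model set. Use the scheme of Section 3, with lattice $L\subset V\times H$.

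Since $B\Lambda\subset\Lambda$, we have $BM\subset M$. The resulting endomorphism of $L$ extends to a linear map of the form
$$(v,h)\mapsto(Bv,\ Cv+B^*h).$$
For $x\in\Lambda$, the vector $Cx=(Bx)^*-B^*x^*$ stays bounded. As $\Lambda$ is relatively dense, $C=0$. Thus $(B\oplus B^*)L\subset L$, and $\sum B_j^*=1$ for each operation.

It remains to diagonalize all the $B^*$ simultaneously, and we may assume $H\ne0$. By Lemma 6, $\Lambda^*$ is dense in $W$, so $W$ is $B^*$-convex.

Let $y$ be a boundary point of $W$ with a unique supporting hyperplane. Let $f\neq0$ be a linear functional attaining its maximum on $W$ at $y$. For $w\in W$ we have $y+B^*(w-y)\in W$, and hence $f(B^*(w-y))\le0$. So $f\circ B^*$ also attains its maximum on $W$ at $y$. By uniqueness, $f\circ B^*$ is a nonnegative multiple of $f$. This holds for every $B$.

A convex body is the intersection of its supporting half-spaces at such points [R, Theorem 18.8]. Since $W$ is bounded, the functionals $f$ span the dual of $H$. A basis chosen among them makes every $B^*$ diagonal and nonnegative.

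Conversely, given $L$ and the $B^*$, project $L\cap(V\times[-r,r]^k)$ to $V$. The result is locally finite, and it is relatively dense for large $r$. It is closed under $\Omega$, because each operation acts on each coordinate of $\mathbb R^k$ by a convex combination. ∎
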